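\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Olo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Parametric jet interpolation along tame sequences]{Parametric jet interpolation along tame sequences in Stein manifolds with the density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
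We study holomorphic families of nondegenerate jets, parametrized by a Stein space, at the points of a tame sequence in a Stein manifold with the density property. The target points may move with the parameter. We determine exactly when such jets are interpolated by a nullhomotopic holomorphic family of automorphisms, extending theorems of Ugolini and of Ramos-Peon and Ugolini. For a fixed tame sequence of targets the only obstruction is topological. For moving targets we show that the Oka principle fails, even for problems in $\C^n$ that have holomorphic solutions locally in the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} discovered that the infinite discrete subsets of $\C^n$, $n>1$, are not all equivalent under $\Aut(\C^n)$, and they singled out the tame ones. Forstneri\v c \cite{F99} realized every nondegenerate jet at a point by an automorphism, and Buzzard and Forstneri\v c \cite{BF} did so along a tame sequence. Building on Anders\'en--Lempert theory \cite{AL,FR}, Varolin \cite{V} obtained the one point result on Stein manifolds with the \emph{density property}. These are the Stein manifolds on which the complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields.

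Two theorems are known for jets that depend holomorphically on a Stein parameter. Ugolini \cite[Theorem 1.1]{U} treats jets between two fixed tame sequences in $\C^n$, over a finite dimensional Stein space; a symplectic analogue is proved in \cite{AHKS}. Ramos-Peon and Ugolini \cite{RU}, following Kutzschebauch and Ramos-Peon \cite{KR}, allow any Stein manifold with the density property and let the target points move, but they have finitely many points and a smooth parameter space. Our main result removes these restrictions simultaneously.

\begin{theorem}\label{main}
Let $X$ be a reduced Stein space, not necessarily of finite dimension, and let $Y$ be a connected Stein manifold of dimension $n>1$ with the density property. Let $(a_j)_{j\in\N}$ be a tame sequence in $Y$, let $m_j\ge0$ be integers, and let $P^j\colon X\to J^{m_j}_{a_j,*}(Y)$ be holomorphic. Put $b_j(x)=P^j_x(a_j)$. A nullhomotopic holomorphic map $F\colon X\to\Aut(Y)$ with
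\begin{equation}\label{problem}
[F_x]^{m_j}_{a_j}=P^j_x\qquad(j\in\N,\ x\in X)
\end{equation}
exists if and only if
\begin{itemize}
\item[(T)] the family $(P^j)$ is properly nullhomotopic, and
\item[(A)] the sequence $(b_j)$ is dispersible.
\end{itemize}
If $(b_j)$ is a tame sequence independent of $x$, then {\rm(A)} always holds, and {\rm(T)} holds whenever the linear part of every $P^j$ is nullhomotopic.
\end{theorem}

Here $[\,\cdot\,]^m_a$ is the $m$-jet at $a$, and $J^m_{a,*}(Y)$ is the manifold of $m$-jets at $a$ of local biholomorphisms of $Y$. A map $F\colon X\to\Aut(Y)$ is \emph{holomorphic} if $(x,y)\mapsto F_x(y)$ is, and \emph{nullhomotopic} if it is homotopic to the constant map $\Id$. Following Winkelmann \cite{W}, a sequence of distinct points $a_j\in Y$ is \emph{tame} if for any compact sets $L_j\subset Y$ there is $\phi\in\Aut(Y)$ with $\phi(a_j)\notin L_j$ for all $j$. In $\C^n$ this is the notion of Rosay and Rudin.

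Condition (T) is topological. It asks for homotopies $P^{j,t}\colon X\to J^{m_j}_{a_j,*}(Y)$ from the jets of the identity to $P^j$ such that the points $P^{j,t}_x(a_j)$ are distinct for each $(t,x)$ and tend to infinity with $j$, locally uniformly on $[0,1]\times X$. Condition (A) is analytic. It says that, over relatively compact parts of $X$, a tail of the sequence can be pushed out of any compact set by automorphisms that barely move a given compact set and the remaining points (Definition \ref{def:disp}). It involves neither jets nor exact interpolation.

For general $Y$ the theorem appears to be new even without parameters and derivatives.

\begin{corollary}\label{cor:tame}
For any two tame sequences $(a_j)$ and $(b_j)$ in $Y$ there is $\phi\in\Aut(Y)$ with $\phi(a_j)=b_j$ for all $j$. Moreover, there are compact sets $R_j\subset Y$ such that every sequence of distinct points $a_j\notin R_j$ is tame.
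\end{corollary}

Thus on $Y$ Winkelmann's notion agrees with the strong tameness of Andrist and Ugolini \cite{AU}, who proved that strongly tame sets in $Y$ are equivalent to each other. The conclusions of the corollary were known for certain algebraic groups and surfaces by work of Winkelmann, and for affine homogeneous spaces of semisimple groups with connected stabilizer by work of Dvorsky; see \cite{D} and the references there.

One would like to drop (A) and obtain a pure Oka principle, or at least to check (A) locally on $X$. Our second result shows that neither is possible. Write $e_1=(1,0,\dots,0)$.

\begin{theorem}\label{counter}
For every $n>1$ there are polynomial maps $b_j\colon\C\to\C^n$ with the following property. For any orders $m_j\ge0$, problem \eqref{problem} with $X=\C$, $a_j=je_1$ and $P^j_x(z)=b_j(x)+z-a_j$ has a holomorphic solution near each point of $\C$ and a continuous solution on $\C$, but it has no holomorphic solution on $\C$.
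\end{theorem}

We rely on two results from Oka theory. A complex manifold is \emph{Oka} if holomorphic maps into it from neighborhoods of compact convex sets in Euclidean spaces can be approximated on those sets by entire maps. We abbreviate ``holomorphically convex'' to ``$\Olo$-convex''.

\begin{theorem}[Forstneri\v c {\cite[Theorem 5.4.4]{Fbook}}]\label{oka}
Consider a holomorphic fibre bundle with Oka fibre over a reduced Stein space $S$. Let $Q\subset S$ be an $\Olo$-convex compact set and $S'\subset S$ a closed subvariety. Every continuous section that is holomorphic near $Q$ and on $S'$ is homotopic, relative to $S'$, to holomorphic sections approximating it uniformly on $Q$.
\end{theorem}

\begin{theorem}[Kusakabe {\cite[Theorem 4.2]{K}}]\label{kus}
Let $Y$ be as above, $B$ a complex manifold, and $S\subset B\times Y$ a set that is proper over $B$. Assume that each point of $B$ has a neighborhood $U$ for which $S\cap(U\times Y)$ is $\Olo$-convex in $U\times Y$. Then $(B\times Y)\setminus S\to B$ has the Oka property. In particular, a continuous lift of a holomorphic map $\C^d\to B$ that is holomorphic near a compact convex set can be approximated on that set by holomorphic lifts.
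\end{theorem}

Let us outline the proof of Theorem \ref{main}. Finitely many jets are matched by the method of \cite{KR,RU}. An Oka principle makes a homotopy holomorphic, Anders\'en--Lempert theory follows it approximately, and flows of complete fields remove the error. Theorem \ref{kus} allows us to do this while almost fixing a given compact set. The difficulty is that the remaining points are disturbed, and may become linked with the next compact set. We therefore carry a homotopy of the whole sequence through the induction, and use (A) to push the tail off everything swept out while this homotopy is repaired. This is Proposition \ref{step}. Applying it alternately in the source and in the target gives a convergent sequence of automorphisms. The Vaserstein factorization used in \cite{U} is not needed.

Section \ref{sec:main} contains this proof. It ends with Corollary \ref{cor:cn}, which describes solvability in $\C^n$ when $F$ is not required to be nullhomotopic. In Section \ref{sec:gen} we prove Theorem \ref{counter} and state what remains open. We do not treat the volume preserving addendum to \cite[Theorem 1.1]{U}.

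\section{Main results}\label{sec:main}

Let $X$ and $Y$ be as in Theorem \ref{main}, and fix a complete Riemannian metric on $Y$. Let $\G$ be the group of holomorphic maps $X\to\Aut(Y)$. It acts on $X\times Y$ by $g(x,y)=(x,g_x(y))$, and on maps $b\colon X\to Y$ by $(gb)(x)=g_x(b(x))$. We shall use without comment that if $g$ is close to $\Id$ on $T\times K$, then $g^{-1}$ is close to $\Id$ on any given compact subset of $T\times\Int K$.

\begin{definition}
An \emph{isotopy} is a path $g^t\in\G$, $t\in[0,1]$, with $g^0=\Id$ and $g^t_x(y)$ continuous in $(t,x,y)$. An \emph{analytic isotopy} over an open set $U\subset X$ is a holomorphic map $\Omega\times U\to\Aut(Y)$, equal to $\Id$ for $t=0$, where $\Omega\subset\C$ is a neighborhood of $[0,1]$.
\end{definition}

Closeness of isotopies is always meant uniformly in $t\in[0,1]$.

\begin{definition}\label{def:disp}
A \emph{moving sequence} is a sequence of holomorphic maps $b_j\colon X\to Y$ whose graphs $B_j$ are pairwise disjoint and form a locally finite family. It is \emph{dispersible} if for every open $U\Subset X$ and every compact $K\subset Y$ there are an integer $r$, an open set $W\subset U\times Y$ containing $U\times K$ and the graphs of $b_1|_U,\dots,b_r|_U$, and analytic isotopies $\theta_\nu$ over $U$, $\nu\in\N$, such that
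\begin{itemize}
\item[(a)] $\theta_\nu\to\Id$ uniformly on compact subsets of $W$;
\item[(b)] each compact subset of $U\times Y$ is disjoint from $\bigcup_{j>r}\theta^1_\nu(B_j|_U)$ for all large $\nu$.
\end{itemize}
\end{definition}

Conjugating the $\theta_\nu$ shows that dispersibility is invariant under $\G$.

It is convenient to treat source and target alike. Let $\Fr^m$ be the manifold of $m$-jets at $0$ of local biholomorphisms $(\C^n,0)\to Y$. It is a holomorphic principal bundle over $Y$ with connected structure group, and $\Aut(Y)$ acts on it by composition. The orders $m_j$ are fixed from now on.

\begin{definition}
A \emph{framed sequence} $\beta$ is a sequence of holomorphic maps $\beta_j\colon X\to\Fr^{m_j}$ whose base points form a moving sequence. It is \emph{dispersible} if that moving sequence is. A \emph{deformation} from $\beta$ to $\alpha$ consists of continuous homotopies $\gamma^t_j\colon X\to\Fr^{m_j}$ from $\beta_j$ to $\alpha_j$ whose base points have pairwise disjoint, locally finite graphs in $[0,1]\times X\times Y$.
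\end{definition}

The base points of $\alpha_j,\beta_j,\gamma_j$ are denoted by $a_j,b_j,c_j$. We shall deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{sym}
If two dispersible framed sequences $\alpha,\beta$ are joined by a deformation, then there is an isotopy $F$ with $F^1\alpha=\beta$.
\end{theorem}

The next definition records the state of the induction.

\begin{definition}
A \emph{box} is a set $M=\Theta(T\times K)$, where $\Theta\in\G$ and $T\subset X$, $K\subset Y$ are $\Olo$-convex compact sets, possibly empty. It \emph{separates} a sequence of maps $X\to Y$ \emph{at} $N$ if, over $T$, the first $N$ graphs lie in $\Theta(T\times\Int K)$ and the others miss $M$. We write $\alpha\sim_{M,N}\beta$ if there is a deformation $\gamma$ from $\beta$ to $\alpha$ such that $\gamma^t_j$ is independent of $t$ for $j\le N$, and $M$ separates $(c^t_j)$ at $N$ for every $t$.
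\end{definition}

This relation is symmetric and implies $\alpha_j=\beta_j$ on $X$ for $j\le N$. It is preserved when an element of $\G$ is applied to $\alpha$, $\beta$ and $M$.

\begin{proposition}\label{step}
Suppose that $\alpha\sim_{M,N}\beta$, that $\beta$ is dispersible, and that a box $M'$ separates $(a_j)$ at $N'$. Then there is an isotopy $g$ with $\alpha\sim_{M',N'}g^1\beta$ such that $g^t$ and $(g^t)^{-1}$ are as close to $\Id$ on $M$ as desired.
\end{proposition}

The proof uses four lemmas, which we state now and prove after the main theorem. For an open set $O\subset Y$ and a finite set $I\subset\N$, let $E_I(O)\subset\prod_{j\in I}\Fr^{m_j}$ consist of the tuples whose base points are distinct and lie in $O$. Put $E_r=E_{\{1,\dots,r\}}(Y)$.

\begin{lemma}\label{lem:oka}
If $K\subset Y$ is compact and $\Olo$-convex, then $E_I(Y\setminus K)$ is Oka. For $N\le r$, the projection $E_r\to E_N$ is a holomorphic fibre bundle with Oka fibre.
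\end{lemma}

Let $\gamma\colon\C\times X\to E_r$ be holomorphic. Consider a holomorphic vector field $V$, tangent to $Y$, on an open subset of $\C\times X\times Y$. We regard the first variable as time. We call $V$ \emph{adapted} to $\gamma$ if, whenever $(t,x,c^t_j(x))$ is in its domain, the natural lift of $V(t,x,\cdot)$ to $\Fr^{m_j}$ has the value $\partial_t\gamma^t_j(x)$ at $\gamma^t_j(x)$.

\begin{lemma}\label{lem:lift}
Let $T\subset X$ and $L\subset Y$ be $\Olo$-convex compact sets, and let $V$ be adapted to $\gamma$ near $[0,1]\times T\times L$. Let $K\subset Y$ be a compact set such that the trajectories of $V$ starting in $T\times K$ at time $0$ stay in $T\times\Int L$ up to time $1$. Then on $T\times K$ the flow of $V$ is a uniform limit of isotopies $g$ satisfying $g^t\gamma^0=\gamma^t$ on all of $X$. If $X$ is a point, they can be taken analytic.
\end{lemma}

\begin{lemma}\label{lem:push}
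Let $\beta$ be dispersible, $T\subset X$ compact and $\Olo$-convex, and $K\subset Y$ compact. There are arbitrarily large $r$ such that $B_j\cap(T\times K)=\emptyset$ for $j>r$ and the following holds. For every compact $L\subset Y$ there are isotopies $\theta$, arbitrarily close to $\Id$ on $T\times K$, with
\[
\theta^t\beta_j=\beta_j\quad(j\le r,\ t\in[0,1]),\qquad \theta^1(B_j)\cap(T\times L)=\emptyset\quad(j>r).
\]
\end{lemma}

Let $\mathcal H$ be the topological group of homeomorphisms of $Y$, with the compact-open topology.

\begin{lemma}\label{lem:ext}
If continuous maps $c_j\colon[0,1]\times X\to Y$ have pairwise disjoint, locally finite graphs, then there is a continuous $u\colon[0,1]\times X\to\mathcal H$ with $u^0=\Id$ and $u^tc^0_j=c^t_j$ for all $t$ and $j$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{step}]
After a conjugation, $M=T\times K$. Let $\gamma$ be a deformation showing that $\alpha\sim_{M,N}\beta$. By local finiteness, separation persists when $T$ and $K$ are replaced by small $\Olo$-convex compact neighborhoods. It is therefore enough to make $g^t$ close to $\Id$ on $M$.

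Let $u$ be given by Lemma \ref{lem:ext} for the base points of $\gamma$, so that $u^1b_j=a_j$. Choose an $\Olo$-convex compact set $T'\subset X$ and a compact set $K'\subset Y$ with
\[
M\cup(u^1)^{-1}(M')\subset T'\times\Int K'.
\]
Let $r>\max(N,N')$ be given by Lemma \ref{lem:push} for $\beta,T',K'$, and put $I=\{N+1,\dots,r\}$.

\emph{Step 1: matching the first $r$ frames.} Extend $\gamma$ to $t\in\C$ using a retraction $\C\to[0,1]$. Choose a Stein neighborhood $U$ of $T$ over which $b_j\in K$ for $j\le N$ and $c^t_j\notin K$ for $j\in I$. By Lemma \ref{lem:oka} and Theorem \ref{oka}, the map
\[
(\gamma_j)_{j\in I}\colon\C\times U\to E_I(Y\setminus K)
\]
is homotopic, relative to $\{0,1\}\times U$, to a holomorphic map. No collision with $b_1,\dots,b_N$ occurs, since these lie in $K$. Multiply the parameter of this homotopy by a cutoff function of $x$ that is supported in $U$ and equals $1$ near $T$. This deforms $(\gamma_j)_{j\le r}\colon\C\times X\to E_r$ to a map holomorphic near $\C\times T$.

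Regard the new map as a section of the pullback of $E_r\to E_N$ by $(t,x)\mapsto(\beta_j(x))_{j\le N}$. Apply Theorem \ref{oka} with $Q=[0,1]\times T$ and $S'=\{0,1\}\times X$. We obtain a holomorphic $\tilde\gamma\colon\C\times X\to E_r$ that is homotopic to $(\gamma_j)_{j\le r}$ relative to $\{0,1\}\times X$. Its first $N$ components are independent of $t$. On $[0,1]\times T$ the base points of the others avoid $K$, and hence avoid an $\Olo$-convex compact neighborhood $K_1$ of $K$.

The zero field near $[0,1]\times T\times K_1$ is thus adapted to $\tilde\gamma$. Lemma \ref{lem:lift} gives an isotopy $f$, close to $\Id$ on $M$, with $f^t\beta_j=\tilde\gamma^t_j$ for $j\le r$. In particular $f^1\beta_j=\alpha_j$ for $j\le r$.

\emph{Step 2: comparing $f$ with $u$.} The paths $(f^tb_j)_{j\le r}$ and $(u^tb_j)_{j\le r}$ are homotopic with fixed ends. The map $(x,h)\mapsto(x,h(b_1(x)),\dots,h(b_r(x)))$ makes $X\times\mathcal H$ a locally trivial bundle over the product of $X$ with the space of $r$-tuples of distinct points of $Y$. Lift the homotopy to this bundle, prescribing the lift on three sides of the square. We obtain a continuous $w\colon[0,1]^2\times X\to\mathcal H$ with
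\[
w^{s,0}=\Id,\qquad w^{0,t}=f^t,\qquad w^{1,t}=u^t,\qquad w^{s,1}b_j=a_j\quad(j\le r).
\]
Choose a compact $L\subset Y$ with $(w^{s,1})^{-1}(M')\subset T'\times L$ for all $s$. Take $\theta$ from Lemma \ref{lem:push} for this $L$, and put $g^t=f^t\theta^t$. If $\theta$ is close enough to $\Id$ on $T'\times K'$, then $g$ is close to $\Id$ on $M$, and
\begin{equation}\label{inside}
(u^1\theta^t)^{-1}(M')\subset T'\times K'\qquad(0\le t\le1).
\end{equation}

\emph{Step 3: the new deformation.} Let $H$ be the path $s\mapsto w^{s,1}\theta^1$ followed by the path $s\mapsto u^1\theta^{1-s}$. It runs from $g^1$ to $u^1$. The homotopies $Hb_j$ join $g^1b_j$ to $a_j$ and have disjoint, locally finite graphs. For $j\le r$ they are constantly equal to $a_j$. For $j>r$ their graphs miss $M'$: on the first half by the choice of $L$, and on the second half by \eqref{inside}. So $M'$ separates $(Hb_j)$ at $N'$ at all times.

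It remains to lift $Hb_j$ to a homotopy from $g^1\beta_j$ to $\alpha_j$. For $j\le r$ take the constant lift. For $j>r$ consider the map $(s,t,t')\mapsto w^{s,t}\theta^{t'}$ on the cube $[0,1]^3$, which equals $\Id$ on the edge $t=t'=0$. It shows that $H$ is homotopic with fixed ends to the path $g^{1-t}$ followed by $u^t$. Applied to $b_j$, the latter path has the lift $g^{1-t}\beta_j$ followed by $\gamma^t_j$. By homotopy lifting in $\Fr^{m_j}\to Y$, the path $Hb_j$ has a lift with the same ends. Hence $\alpha\sim_{M',N'}g^1\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
First we note that a dispersible sequence $\beta$ is separated, at arbitrarily large indices, by boxes containing any given compact set in their interior. Indeed, place that set in the interior of a box $T\times K$ and take $r$ from Lemma \ref{lem:push}. Choose an $\Olo$-convex compact $L$ whose interior contains $K$ and $b_1(T),\dots,b_r(T)$. With $\theta$ as in that lemma, $(\theta^1)^{-1}(T\times L)$ is such a box.

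Let $\emptyset=C_0\subset C_1\subset\cdots$ be compact sets whose interiors cover $X\times Y$. We construct $F_k\in\G$, boxes $M_k$ and integers $N_k\ge k$ with
\[
F_k\alpha\sim_{M_k,N_k}\beta,\qquad C_k\cup F_k(C_k)\subset M_k,
\]
starting from $F_0=\Id$, $M_0=\emptyset$, $N_0=0$.

Given these data for $k$, choose a box $M'$ that separates $(F_ka_j)$ at some $N'$ and contains $M_k\cup F_k(C_{k+1})$ in its interior. Proposition \ref{step} gives an isotopy $g$, close to $\Id$ on $M_k$, with $F_k\alpha\sim_{M',N'}g^1\beta$. Hence
\[
\beta\sim_{M'',N'}(g^1)^{-1}F_k\alpha,\qquad\text{where }M''=(g^1)^{-1}(M')\supset M_k.
\]
Next choose a box $M_{k+1}$ that separates $(b_j)$ at some $N_{k+1}>k$ and contains $M''\cup C_{k+1}$ in its interior. Apply the proposition again, this time moving the dispersible sequence $(g^1)^{-1}F_k\alpha$. We get an isotopy $h$, close to $\Id$ on $M''$, such that $F_{k+1}=h^1(g^1)^{-1}F_k$ satisfies $F_{k+1}\alpha\sim_{M_{k+1},N_{k+1}}\beta$. Also $F_{k+1}(C_{k+1})\subset h^1(M'')\subset M_{k+1}$, which completes the induction.

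Join $F_k$ to $F_{k+1}$ by the path $F_\tau$, $\tau\in[k,k+1]$, consisting of $(g^t)^{-1}F_k$ followed by $h^t(g^1)^{-1}F_k$. With close enough approximations, $F_\tau$ and $F_\tau^{-1}$ are within $2^{-k}$ of $F_k$ and $F_k^{-1}$ on $C_k$. Thus both converge locally uniformly as $\tau\to\infty$, and the limits are holomorphic and inverse to each other. The limit $F_\infty\in\G$ satisfies $F_\infty\alpha=\beta$, since $F_k\alpha_j=\beta_j$ for $k\ge j$. Reparametrizing $[0,\infty]$ gives the isotopy.
\end{proof}

To apply this to tame sequences we need one more lemma.

\begin{lemma}\label{lem:sparse}
There are compact sets $R_j\subset Y$ such that every sequence of distinct points $a_j\notin R_j$, regarded as a constant moving sequence, is dispersible. Consequently every tame sequence is dispersible.
\end{lemma}

\begin{proof}
It suffices to work with $X$ a point. Let $K\subset Y$ be compact and $\Olo$-convex; since $n>1$, its complement is connected. Let $S\subset Y\setminus K$ be finite and $L\subset Y$ compact. By Lemma \ref{lem:oka} and Theorem \ref{oka}, there is an entire curve of configurations in $Y\setminus K$ that equals $S$ at $t=0$ and lies outside $L$ at $t=1$. Lemma \ref{lem:lift} with $V=0$ then gives analytic isotopies $\theta$, arbitrarily close to $\Id$ on $K$, with $\theta^1(S)\cap L=\emptyset$.

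Consider pairs $(K,O)$ with $K$ compact and $\Olo$-convex and $O\supset K$ open. By second countability there is a countable family of them such that each pair $(K_0,O_0)$ admits a member $(K,O)$ with $K_0\subset\Int K$ and $O\subset O_0$. List this family as $(K_\nu,O_\nu)$, repeating every member infinitely often. Let $L_1\subset L_2\subset\cdots$ be compact sets whose interiors cover $Y$, and let $Y^+$ be the one point compactification.

For any isotopy $\theta$, the tuples with no entry in $(\theta^1)^{-1}(L_\nu)$ form an open subset of the compact space $(Y^+\setminus O_\nu)^\nu$. Hence there is a \emph{finite} set $\mathcal A_\nu$ of analytic isotopies, $1/\nu$-close to $\Id$ on $K_\nu$, such that any set of at most $\nu$ points of $Y\setminus O_\nu$ is moved off $L_\nu$ by one of them. Put
\[
R_j=L_j\cup\bigcup_{\nu<j}\ \bigcup_{\theta\in\mathcal A_\nu}(\theta^1)^{-1}(L_\nu).
\]

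Suppose that $a_j\notin R_j$ for all $j$, and let $K$ be an $\Olo$-convex compact set. Choose $r$ with $a_j\notin K$ for $j>r$. The set $K\cup\{a_1,\dots,a_r\}$ is $\Olo$-convex. So some member $(K^*,O^*)$ of our family has this set in $\Int K^*$ and has $a_j\notin O^*$ for $j>r$. For each of the infinitely many $\nu>r$ with $(K_\nu,O_\nu)=(K^*,O^*)$, pick $\theta_\nu\in\mathcal A_\nu$ moving $a_{r+1},\dots,a_\nu$ off $L_\nu$. For $j>\nu$ we also have $\theta^1_\nu(a_j)\notin L_\nu$, because $a_j\notin R_j$. This verifies Definition \ref{def:disp} with $W=\Int K^*$. The last assertion follows by invariance under $\Aut(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor:tame}]
Choose constant frames $\alpha_j$ at $a_j$ and put $\beta_j(x)=P^j_x\circ\alpha_j$. Then \eqref{problem} reads $F\alpha=\beta$, and (T) says that $\alpha$ and $\beta$ are joined by a deformation. By Lemma \ref{lem:sparse}, $\alpha$ is dispersible. So (T) and (A) are sufficient by Theorem \ref{sym}. Conversely, if $F\alpha=\beta$, then (A) holds by invariance under $\G$, and a nullhomotopy of $F$ applied to $\alpha$ gives (T).

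Any two constant framed sequences are joined by a deformation. Indeed, complements of $\Olo$-convex compact sets are connected, so corresponding base points can be joined by a locally finite family of paths. After a small perturbation no two paths are at the same place at the same time. The paths lift with prescribed ends because the fibres of $\Fr^m$ are connected.

Now let $(b_j)$ be a fixed tame sequence. Then (A) holds by Lemma \ref{lem:sparse}. For $m\ge1$ the fibres of $\Fr^m$ deformation retract onto $GL_n(\C)$. So if the linear parts are nullhomotopic, each $\beta_j$ is homotopic to a constant within its fibre, and (T) follows from the previous paragraph.

The first assertion of the corollary is the case where $X$ is a point. For the second, Lemma \ref{lem:sparse} and Theorem \ref{sym} show that a sequence of distinct points $a_j\notin R_j$ is mapped by an automorphism to any sequence of distinct points $b_j\notin R_j\cup L_j$. Since the compact sets $L_j$ are arbitrary, $(a_j)$ is tame.
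\end{proof}

We turn to the four postponed lemmas. The linear span of the complete vector fields on $Y$ is invariant under $\Aut(Y)$. Its closure is therefore a Lie algebra, and by the density property the span is dense. The tangent space of $E_r$ at a tuple is the space of $m_j$-jets of vector fields at its base points, and all such jets come from global fields. Thus
\begin{equation}\label{span}
\text{the lifts of complete fields span every tangent space of }E_r.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:oka}]
Let $B_k$ be the space of $k$-tuples of distinct points of $Y\setminus K$. We have $B_{k+1}=(B_k\times Y)\setminus S$, where $S$ is the union of $B_k\times K$ and $k$ holomorphic graphs. Over a closed coordinate ball $S$ is $\Olo$-convex. This is the standard fact that $C\cup(A\cap C')$ is $\Olo$-convex when $C\subset C'$ are $\Olo$-convex compact sets and $A$ is a closed subvariety of a Stein manifold. So Theorem \ref{kus} applies to $B_{k+1}\to B_k$, which is also a topological fibre bundle.

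Suppose that $B_k$ is Oka, and let $(p,y)$ be a holomorphic map to $B_{k+1}$ near a compact convex set $Q\subset\C^d$. Approximate $p$ near $Q$ by an entire map $\tilde p$. Then $(\tilde p,y)$ is a holomorphic lift of $\tilde p$ near $Q$. It extends to a continuous lift on $\C^d$, and is therefore approximated on $Q$ by entire lifts. By induction all $B_k$ are Oka. The manifold $E_I(Y\setminus K)$ is a holomorphic bundle over $B_{|I|}$ whose fibre is a complex Lie group, so it is Oka too (see \cite[Chapter 5]{Fbook}).

By \eqref{span}, compositions of flows give local holomorphic sections of the orbit maps $\Aut(Y)\to E_N$. These trivialize $E_r\to E_N$ locally. The fibres have the form $E_I(Y\setminus K)$ with $K$ finite.
\end{proof}

The next proof follows the scheme of \cite{KR,RU}; compare also \cite[Corollary 3.5]{K}.

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $T'\supset T$ be a compact set. We first find an analytic isotopy with the required properties over a neighborhood of $T'$.

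Take a Stein open set $D\Subset\C\times X$ containing $[0,1]\times T'$. By \eqref{span}, finitely many complete fields $V_1,\dots,V_p$ span $TE_r$ along $\gamma(D)$. The resulting surjection $D\times\C^p\to\gamma^*TE_r$ has a holomorphic right inverse. Restrict the composition of the $p$ flows to the image of this right inverse and apply the inverse function theorem. We obtain a holomorphic map $\sigma$ into $\Aut(Y)$, defined near the graph of $\gamma|_D$ in $D\times E_r$, with
\[
\sigma(t,x,e)\,\gamma^t(x)=e,\qquad\sigma(t,x,\gamma^t(x))=\Id.
\]
Suppose that $g$ is an analytic isotopy near $T'$ and that $g^t\gamma^0$ is close to $\gamma^t$ on $[0,1]\times T'$. Then
\begin{equation}\label{correct}
\sigma\bigl(t,x,g^t_x\gamma^0(x)\bigr)^{-1}\circ g^t_x
\end{equation}
is an analytic isotopy near $T'$ that carries $\gamma^0$ exactly to $\gamma^t$. Its first factor tends to $\Id$ in $\Aut(Y)$, uniformly on $[0,1]\times T'$, as the error tends to zero.

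Being adapted prescribes a field modulo the coherent sheaf of fields whose $m_j$-jets in $y$ vanish along the graphs of the $c_j$. By Cartan's Theorem B there is an adapted field $V^\circ$ on $\C\times X\times Y$. Apply the Oka--Weil theorem for this sheaf to $V-V^\circ$. It shows that $V$ is a uniform limit on $[0,1]\times T\times L$ of global adapted fields, so we may assume that $V$ is global. Its flow then carries $\gamma^0$ to $\gamma^t$. It exists up to time $1$ on a compact neighborhood $C$ of the union of $T\times K$ and the graphs of the $c^0_j|_{T'}$.

We now use the Anders\'en--Lempert procedure. Approximate $V$ on a large compact set by a finite sum $\sum f_i(t,x)Z_i$, with $f_i$ holomorphic and $Z_i$ complete. Euler's method approximates the flow on $[0,1]\times C$ by finite compositions of maps $\exp(\tau(t)f_i(t_k,x)Z_i)$. Here the $t_k$ are the points of a subdivision, and the functions $\tau$ are piecewise linear with $\tau(0)=0$. Replace each $\tau$ by a nearby polynomial vanishing at $0$. This gives analytic isotopies approximating the flow on $C$. By the Cauchy estimates the correction \eqref{correct} applies to them, and yields the desired analytic isotopy near $T'$.

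Finally, exhaust $X$ by $\Olo$-convex compact sets $T_k\supset T$ with $T_k\subset\Int T_{k+1}$. Suppose that $g_k$ is an analytic isotopy near $T_k$ carrying $\gamma^0$ to $\gamma^t$. Its velocity field is adapted and is defined near $[0,1]\times T_k\times Y$. What we have proved therefore gives such an isotopy $g_{k+1}$ near $T_{k+1}$, approximating $g_k$ on an arbitrarily large compact subset of $T_k\times Y$. In a complete metric on $\Aut(Y)$ we can thus make $g_{k+1}$ and $g_k$ differ by less than $2^{-k}\varepsilon$ on $[0,1]\times T_k$. For small $\varepsilon$ the limit is the required isotopy.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:push}]
Apply Definition \ref{def:disp} with a nonempty $U\supset T$. By (a) and (b), no graph $B_j$ with $j>r$ meets $U\times K$. In particular, enlarging $K$ makes $r$ as large as we wish. Let $\gamma^t=(\beta_j)_{j\le r}$ for all $t$. By (a) and the Cauchy estimates, $\theta^t_\nu\gamma^0\to\gamma^t$ uniformly on $[0,1]\times T$.

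For large $\nu$, the correction \eqref{correct} turns $\theta_\nu$ into an analytic isotopy $\tilde\theta$ near $T$ with all the stated properties. Here (b) is used for a compact neighborhood of $T\times L$. The velocity field of $\tilde\theta$ is adapted to $\gamma$. By Lemma \ref{lem:lift}, $\tilde\theta$ can be approximated on any compact subset of $T\times Y$ by isotopies $\theta$ fixing $\beta_1,\dots,\beta_r$. The compact set $(\tilde\theta^1)^{-1}(T\times L)$ misses the closed set $\bigcup_{j>r}B_j$, so the same holds for $\theta$ if the approximation is close enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
We shall extend the velocities $\partial_tc_j$ to a vector field. The issue is to prevent a trajectory from being passed from one $c_j$ to the next and reaching infinity.

Choose continuous $\delta_j\colon X\to(0,1]$ such that for each $(t,x)$ the closed balls of radius $\delta_j(x)$ about $c^t_j(x)$ are disjoint and lie in normal coordinate charts. Suppose that $c'_j$ is within $\delta_j/2$ of $c_j$. In these charts the maps $y\mapsto y+(1-|y|/\delta_j)c'_j$ define a continuous $w\colon[0,1]\times X\to\mathcal H$ with $w^tc^t_j=(c'_j)^t$. If $u'$ solves the problem for $c'$, then $(w^t)^{-1}(u')^tw^0$ solves it for $c$. So we are free to perturb the $c_j$.

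First make each $c_j$ smooth, in the sense of local embeddings of $X$. Embed $Y$ in some $\R^p$ with a tubular retraction $\pi$. Replace $c_j$ by $\pi(c_j+\epsilon_j(x)\xi_j)$, where $\epsilon_j>0$ is small and smooth and $\xi_j$ lies in the unit ball. Let $\Gamma_j(x)=\{c^t_j(x):0\le t\le1\}$. Distinct indices $j_0,\dots,j_k$ form a \emph{$k$-chain} at $x$ if $\Gamma_{j_{i-1}}(x)$ meets $\Gamma_{j_i}(x)$ for each $i$, that is, if
\[
c^{s_i}_{j_{i-1}}(x)=c^{t_i}_{j_i}(x)\qquad(i=1,\dots,k)
\]
for some $2k$ times $s_i,t_i$. These are $2nk$ real equations, and their derivative in $\xi_{j_1},\dots,\xi_{j_k}$ is block triangular and surjective. Take a locally finite stratification of $X$ by manifolds. By Sard's theorem, for almost all $(\xi_j)$ there is no $k$-chain at any point of a stratum of real dimension less than $(2n-2)k$. Fix such a choice. Since $n>1$, each compact $T\subset X$ has a number $k$ such that there are no $k$-chains over $T$.

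After decreasing the $\delta_j$, the same holds when each $\Gamma_j(x)$ is replaced by its closed $\delta_j(x)$-neighborhood. For a single tuple of indices this follows from the compactness of $T$. By local finiteness, each $j$ belongs to only finitely many tuples whose $1$-neighborhoods form a $k$-chain somewhere over $T$. So each $\delta_j$ is subject to finitely many conditions on $T$, and we let $T$ run through a locally finite compact cover of $X$.

For each $x$, the intersection graph of these neighborhoods is locally finite and its simple paths have bounded length. Hence the union of the neighborhoods has compact components. Take a continuous real vector field on $Y$, depending on $(t,x)$ and locally uniformly Lipschitz in $y$, that equals $\partial_tc^t_j(x)$ at $c^t_j(x)$ and is supported in the balls of radius $\delta_j(x)$ about these points. Each nonconstant trajectory stays in one compact component. The flow therefore exists up to time $1$, and it is the required $u$.
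\end{proof}

In $\C^n$ we can dispense with the requirement that $F$ be nullhomotopic.

\begin{corollary}\label{cor:cn}
Let $Y=\C^n$ in the setting of Theorem \ref{main}.
\begin{itemize}
\item[(i)] Problem \eqref{problem} has a holomorphic solution if and only if it has a continuous solution and $(b_j)$ is dispersible.
\item[(ii)] Let $(b_j)$ be a fixed tame sequence, let all $m_j\ge1$, and let $Q^j\colon X\to GL_n(\C)$ be the linear part of $P^j$. Then \eqref{problem} has a holomorphic solution if and only if the $Q^j$ are homotopic to one another and $Q^1e_1\colon X\to\C^n\setminus\{0\}$ is homotopic to a constant.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Necessity follows as before. Let $G$ be a continuous solution. The maps $z\mapsto tG_x(0)+t^{-1}(G_x(tz)-G_x(0))$ deform $G$ to $x\mapsto G'_x(0)$. By Theorem \ref{oka} this is homotopic to a holomorphic $A\colon X\to GL_n(\C)$. Thus $A\alpha$ and $\beta$ are joined by a deformation, and Theorem \ref{sym} applies.

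(ii) We may assume that $a_j=b_j=je_1$, since this only multiplies each $Q^j$ by constant matrices. If $F$ is a solution, the maps $x\mapsto F'_x(z)$, $z\in\C^n$, are all homotopic. Moreover, $t^{-1}(F_x(e_1+te_1)-e_1)$ joins $Q^1e_1$ to $e_1$ in $\C^n\setminus\{0\}$. Conversely, lift a homotopy from $Q^1e_1$ to $e_1$ through $GL_n(\C)\to\C^n\setminus\{0\}$. This deforms $Q^1$ to a map $A$ into the stabilizer of $e_1$, which we may take holomorphic by Theorem \ref{oka}. The jets $A^{-1}P^j$ fix $je_1$ and have nullhomotopic linear parts, so Theorem \ref{main} applies to them.
\end{proof}

\section{Possible generalizations}\label{sec:gen}

The most natural strengthening of Theorem \ref{main} would replace (A) by local solvability, as in Grauert's Oka principle for principal bundles. We now prove Theorem \ref{counter}, which rules this out.

We start from a sequence of balls so dense that no large image of a ball can fail to contain one of them. Like Rosay and Rudin \cite{RR}, who observed that every discrete set is a union of two tame sets, we divide the sequence into two halves. In suitable coordinates, which exist only over a disc, the graphs of the $b_j$ will pass through the balls of the first half. Each ball of the second half will contain a boundary circle of an analytic annulus that meets one of the graphs. By the maximum principle, a global solution would have to push a point of every ball far away.

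Let $\D\subset\C$ be the unit disc, $\B\subset\C^n$ the unit ball, and $D=\D\times\B$. For a holomorphic map $\psi(x,z)$ with values in $\C^n$, put $\hat\psi(x,z)=(x,\psi(x,z))$ and $J\psi=\det\partial_z\psi$. The following lemma adapts the construction of unavoidable sets in \cite[Section 4]{RR}.

\begin{lemma}\label{lem:rr}
There is a sequence of open balls $O_i\subset\D\times\C^n$, only finitely many of which meet any bounded set, with the following property. For each $i_0\in\N$ and $w_0\in\C^n$, the numbers $|J\psi(0,0)|$ are bounded over all $\psi$ holomorphic near $\overline D$ such that $\psi(0,0)=w_0$ and $\hat\psi(D)$ contains no $O_i$ with $i\ge i_0$.
\end{lemma}

\begin{proof}
Fix $1/2<s_1<s_2<\dots<1$. Let $\mathcal F_l$ be the set of holomorphic maps $\psi\colon s_{l+1}D\to\C^n$ with
\[
|\psi|\le l+2,\qquad|\psi(0,0)|\le l,\qquad|J\psi(0,0)|\ge1,\qquad\max_{s_l\overline D}|\psi|\ge l+1.
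\]
It is compact by Montel's theorem. For $\psi\in\mathcal F_l$ the open set $\{l<|\psi|<l+1\}$ is nonempty, so it contains a point where $J\psi\ne0$. Hence some ball in $\D\times\{l<|w|<l+1\}$ lies in the image of $\hat\psi_1$ for all $\psi_1$ near $\psi$. By compactness there are finitely many such balls, one of which lies in the image of $\hat\psi$ for each $\psi\in\mathcal F_l$. Let $(O_i)$ list these balls for all $l$.

Choose an integer $k\ge\max(1,|w_0|)$ such that the balls from levels $l\ge k$ have index at least $i_0$. Let $\psi$ be as in the statement, with $|J\psi(0,0)|\ge1$. Its restriction belongs to no $\mathcal F_l$ with $l\ge k$. For such $l$, the bound $|\psi|\le l+2$ on $s_{l+1}D$ therefore implies $|\psi|\le l+1$ on $s_lD$. The first bound holds for large $l$. Descending induction gives $|\psi|\le k+1$ on $\frac12D$, and the Cauchy estimates finish the proof.
\end{proof}

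\begin{proof}[Proof of Theorem \ref{counter}]
In this proof, points of $\C^n$ are written $(u,v)\in\C^{n-1}\times\C$, and $u^{(1)}$ is the first coordinate of $u$. Lemma \ref{lem:rr} remains true if we add balls tending to infinity or replace balls by smaller ones inside them. So we may assume that the centres have pairwise distinct $u$-coordinates and pairwise distinct $v$-coordinates, and that both of the following classes are infinite. Let $\Sigma_1$ be the set of centres with $|u|\ge|v|$. Denote the remaining balls by $O'_i$ and their centres by $(x_i,p_i,q_i)$. Then $u\to\infty$ along $\Sigma_1$, while $q_i\to\infty$ and $|x_i|<1$.

\emph{Step 1: the annuli and the local coordinates.} We look for integers $k_i\ge1$, radii $\rho_i\in(0,1)$, a holomorphic function $f$ on $\{|x|<7\}\times\C^{n-1}$ and an entire map $h\colon\C^2\to\C^{n-1}$. They define curves and automorphisms
\[
c_i(x)=\Bigl(\Bigl(\frac9{x-x_i}\Bigr)^{k_i}e_1,\,0\Bigr),\qquad\phi_x(u,v)=(u^*,v^*)\quad(|x|<7),
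\]
where $v^*=v+f(x,u)$ and $u^*=u+h(x,v^*)$. We require:
\begin{itemize}
\item[(a)] $(x,\phi_x(c_i(x)))\in O'_i$ whenever $|x-x_i|=\rho_i$;
\item[(b)] the $u$-coordinates of the points $\phi_2(c_i(2))$ tend to infinity, and differ from each other and from those of the points of $\Sigma_1$.
\end{itemize}

Choose $\lambda_i\in\C^{n-1}$ so that the points $p_i+(2-x_i)\lambda_i$ are the centres of disjoint open balls that tend to infinity and contain no $u$-coordinate of a point of $\Sigma_1$. Put
\[
\ell_i(x)=\Bigl(p_i+(x-x_i)\lambda_i,\ q_i+\frac{\eta_i}{x-x_i}\Bigr).
\]
Choose $\rho_i$, and then $\eta_i>0$, so small that $(x,\ell_i(x))\in O'_i$ for $|x-x_i|=\rho_i$, and that the closed discs $\Delta_i=\{|\zeta-q_i|\le2\eta_i/\rho_i\}$ are disjoint and have radii at most $2^{-i}$. On $S_i=\{|x-x_i|=\rho_i\}\cup\{2\}$ the last coordinate of $\ell_i$ lies in $\Int\Delta_i$. Conditions (a) and (b) hold as soon as $\phi_x(c_i(x))$ is close enough to $\ell_i(x)$ on $S_i$ for every $i$.

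Define polynomials in $(x,u)$ by $f_0=0$ and
\[
f_i=f_{i-1}+u^{(1)}\Bigl(\frac{x-x_i}9\Bigr)^{k_i}\Bigl(q_i+\frac{\eta_i}{x-x_i}-f_{i-1}\Bigr),
\]
and put
\[
h_i(x,\zeta)=p_i+(x-x_i)\lambda_i-\Bigl(\frac{9(\zeta-q_i)}{\eta_i}\Bigr)^{k_i}e_1.
\]
On the graph of $c_i$ we have $f_i=q_i+\eta_i/(x-x_i)$. So with $f_i,h_i$ in place of $f,h$ we would have $\phi_x(c_i(x))=\ell_i(x)$ exactly.

Since $|x-x_i|<8$ for $|x|\le7$, the difference $f_i-f_{i-1}$ tends to zero on compact subsets of $\{|x|\le7\}\times\C^{n-1}$ as $k_i\to\infty$. Choose the $k_i$ successively large. Then the $f_i$ converge to a holomorphic $f$, and on the graph of $c_i|_{S_i}$ the difference $f-f_i$ is smaller than any tolerance fixed after the choice of $k_i$. Each $h_i$ is affine in $x$, and the $\Delta_i$ form a locally finite family of disjoint discs. Repeated use of Runge's theorem in $\zeta$ therefore gives an entire $h$ as close to $h_i$ on $\{|x|\le2\}\times\Delta_i$ as we wish, for all $i$. This achieves (a) and (b).

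\emph{Step 2: the moving sequence.} List the points of $\Sigma_1$ together with the points $(2,\phi_2(c_i(2)))$ as $(y_j,\mu_j,\nu_j)$, $j\in\N$. Then $|y_j|\le2$, and the $\mu_j\in\C^{n-1}$ are distinct and tend to infinity. Starting from $\omega_0=0$ and $u_0=0$, we define $b_j=(u_j,v_j)$ inductively by three choices.
\begin{enumerate}
\item Let $\omega_j(x)=\nu_j+A_j(x-y_j)$, with $A_j$ so large that $|\omega_j|>|\omega_{j-1}|+2$ on $3\le|x|\le6$.
\item Let $u_j$ be a polynomial map that is close to $\mu_j-h(x,\omega_j(x))$ on $|x|\le4$ and equal to it at $y_j$. By adding $(x-y_j)(2x/9)^ke_1$ with $k$ large, we also arrange that $|u_j|>|u_{j-1}|+1$ on $|x|\ge5$.
\item Let $v_j$ be a polynomial that is close to $\omega_j(x)-f(x,u_j(x))$ on $|x|\le6$ and equal to it at $y_j$.
\end{enumerate}
Write $\phi_x(b_j(x))=(u^*_j(x),v^*_j(x))$. Then
\begin{equation}\label{through}
\phi_{y_j}(b_j(y_j))=(\mu_j,\nu_j).
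\end{equation}
If the approximations are close enough, then $|v^*_j-\omega_j|<1$ on $|x|\le6$, and on $|x|\le4$ the $u^*_j$ take values in disjoint balls of radius at most $1$ about the $\mu_j$. Thus each of the sequences
\[
(u^*_j)\text{ on }\{|x|<4\},\qquad(v^*_j)\text{ on }\{3<|x|<6\},\qquad(u_j)\text{ on }\{|x|>5\}
\]
has pairwise disjoint, locally finite graphs.

\emph{Step 3: local and continuous solutions.} Suppose that over a domain in $\C$ the $u$-components of a sequence have disjoint, locally finite graphs. Cartan's extension theorem gives a holomorphic family of shears in $v$ that makes the $j$-th $v$-component equal to $j$. A shear in $u$ then makes the $j$-th $u$-component $je_1$, and a last shear makes the $v$-components zero. If it is the $v$-components that have disjoint, locally finite graphs, start with the second shear.

Hence over each of the three domains above, which cover $\C$, there is a holomorphic family $G$ of automorphisms with $G_x(je_1)=b_j(x)$. On a disc in such a domain, Theorem \ref{main} applies to the jets $G^{-1}P^j$. So \eqref{problem} has holomorphic solutions near every point. It follows that the pairs $(x,F)\in\C\times\Aut(\C^n)$ for which $F$ has all the jets $P^j_x$ form a locally trivial topological principal bundle over $\C$. As $\C$ is contractible, this bundle has a continuous section.

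\emph{Step 4: there is no global solution.} Suppose that $F\colon\C\to\Aut(\C^n)$ is holomorphic and $F_x(je_1)=b_j(x)$ for all $j$. Choose an integer $N$ with $|F_x^{-1}(z)|\le N$ for $|x|=10$ and $|z|\le1$. For $R>N+1$ take an entire function $g_R$ with $g_R(0)=0$, with $|g_R|\le1$ on $|\zeta|\le N$, and with $g_R(j)=R$ for all integers $j>N$. Let $\Phi_x$ be $F_x^{-1}$ followed by the shear $(u,v)\mapsto(u,v+g_R(u^{(1)}))$. Since $|c_i|\le1$ on $|x|=10$, we have
\begin{equation}\label{bounds}
|\Phi_x(b_j(x))|>R\quad(j>N,\ x\in\C),\qquad|\Phi_x(c_i(x))|<R\quad(|x|=10).
\end{equation}
Put $\psi(x,z)=\phi_x(\Phi_x^{-1}(Rz))$. This map is holomorphic near $\overline D$, and
\[
\hat\psi(D)=\{(x,w):|x|<1,\ |\Phi_x(\phi_x^{-1}(w))|<R\}.
\]

Each ball of Lemma \ref{lem:rr} corresponds to exactly one index $j$ in the list of Step 2. We claim that the ball is not contained in $\hat\psi(D)$ if $j>N$. If its centre is in $\Sigma_1$, then the centre lies outside $\hat\psi(D)$ by \eqref{through} and \eqref{bounds}. If the ball is $O'_i$, then $c_i(2)=b_j(2)$ by \eqref{through}. The map $x\mapsto\Phi_x(c_i(x))$ is holomorphic on the annulus $\{|x|\le10,\ |x-x_i|\ge\rho_i\}$. By \eqref{bounds}, its norm exceeds $R$ at $x=2$ and is less than $R$ on the outer circle. So its norm exceeds $R$ at some point $x$ of the inner circle. By (a), the point $(x,\phi_x(c_i(x)))$ lies in $O'_i\setminus\hat\psi(D)$. This proves the claim.

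The $N$ exceptional balls and the point $\psi(0,0)=\phi_0(F_0(0))$ do not depend on $R$. However,
\[
|J\psi(0,0)|=R^n\,|\det(\phi_0\circ F_0)'(0)|\longrightarrow\infty\qquad(R\to\infty),
\]
which contradicts Lemma \ref{lem:rr}.
\end{proof}

One generalization remains open. Corollary \ref{cor:cn}(i) uses the Euclidean structure only to deform a continuous family of automorphisms to a holomorphic one. It therefore holds for every $Y$ for which the following question has a positive answer.

\begin{question}
Let $Y$ be a Stein manifold with the density property. Is every continuous map from a reduced Stein space to $\Aut(Y)$ homotopic to a holomorphic map?
\end{question}

\end{document}
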